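\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\rep}{{\rm rep}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}^1}
\newcommand{\ext}{{\rm ext}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{{}^\perp}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\hra}{\hookrightarrow}

\begin{document}

\title{Semi-stable subcategories for arbitrary acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the semi-stable subcategories of the category of representations of any acyclic quiver, extending the theorem of Ingalls, Paquette and Thomas for Euclidean quivers. For integral stability conditions, they correspond bijectively to pairs formed by a finitely generated thick subcategory and a set of rays through pairwise orthogonal imaginary Schur roots in it. We also classify them for real stability conditions, where wild quivers give uncountably many further subcategories. Both results rest on a description of all the cones that arise as the set of conditions for which one sincere representation is semi-stable. The same description determines all intersections of semi-stable subcategories. For a connected wild quiver with at least four vertices, there is no bound on the number of subcategories needed to write such an intersection.
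\end{abstract}

\section{Introduction}

\subsection*{Semi-stable subcategories}
Let $Q$ be an acyclic quiver with $n$ vertices, not necessarily connected, and let $\rep(Q)$ be its category of finite-dimensional representations over an algebraically closed field $k$. King's construction of moduli spaces \cite{King} attaches to each linear form $\theta$ on the Grothendieck group a subcategory of $\theta$-semi-stable representations. This subcategory is \emph{thick}, that is, closed under kernels, cokernels and extensions. We determine which thick subcategories occur in this way.

A thick subcategory is \emph{finitely generated} if it is generated by an exceptional sequence. It is then equivalent to the representations of another acyclic quiver. Ingalls and Thomas \cite{IT} showed that all such subcategories are semi-stable, which answers the question in Dynkin type; see \cite{Yu,BST} for extensions to other algebras. Ingalls, Paquette and Thomas \cite[Theorem 5.5]{IPT} answered it in Euclidean type, where the only other examples are the regular parts of finitely generated subcategories of Euclidean type. For general $Q$, Chindris and Granger \cite{CG} gave a criterion, in terms of GIT-cones, for two rational conditions to define the same subcategory. Asai and Iyama \cite{AI} described, for integral conditions, the finer equivalence relation defined by torsion pairs. To our knowledge, the subcategories themselves have not been classified for wild quivers in general.

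Write $\eu{-}{-}$ for the Euler form. If $\A$ is finitely generated and $d\in\R^n$, let $\A_d$ be the semi-stable subcategory of the abelian category $\A$ for the form $\eu{d}{-}$. A Schur root $\alpha$ is \emph{imaginary} if $\eu{\alpha}{\alpha}\le0$. Two Schur roots are \emph{orthogonal} if the generic $\Hom$ and $\Ext$ between them vanish in both directions. The perpendicular categories below are taken with respect to both $\Hom$ and $\Ext$.

{\renewcommand{\theTheo}{\ref{integral}}
\begin{Theo}
Let $Q$ be any acyclic quiver. A subcategory $\B$ of $\rep(Q)$ is semi-stable for an integral stability condition if and only if
$$\B=\A_{\alpha_1}\cap\cdots\cap\A_{\alpha_s},$$
where $\A$ is a finitely generated thick subcategory, $s\ge0$, and the $\alpha_i$ are pairwise orthogonal, pairwise non-proportional imaginary Schur roots of $\A$. Moreover, $\A=(\p\B)^\perp$, and $\B$ determines the set of rays through the $\alpha_i$.
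\end{Theo}
\addtocounter{Theo}{-1}}

For $s=0$ the intersection means $\A$. If $Q$ is Euclidean, the only other possibility is $s=1$ with $\alpha_1$ the null root, and these are the two cases of \cite[Theorem 5.5]{IPT}.

\subsection*{Real stability conditions, cones of representations}
Real stability conditions are the natural setting for wall-and-chamber structures \cite{BST,As}. They have no canonical decomposition in the sense of Kac, so the classification needs a substitute for Schur roots.

Let $\beta$ be a sincere dimension vector. Let $C_\beta$ be the cone of all $x\in\R^n$ such that a general representation of dimension vector $\beta$ is $\eu{x}{-}$-semi-stable, and put
$$F_\beta=\{x\in C_\beta\mid \eu{x}{y}\le0\text{ and }\eu{y}{x}\le0\text{ for all }y\in C_\beta\}.$$
Both cones are rational polyhedral, and they can be computed by Schofield's recursion \cite{Sch}. A non-zero $x\in F_\beta$ is an \emph{imaginary $\beta$-stable vector} if
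$$x=y+z,\quad y\in F_\beta,\quad z\in C_\beta,\quad \eu{y}{z}=0\qquad\Longrightarrow\qquad y\in\R x.$$
An \emph{imaginary sequence} is a sequence $(e_1,\dots,e_s)$, $s\ge0$, of pairwise non-proportional vectors that are imaginary $\beta$-stable for a common $\beta$ and satisfy $\eu{e_i}{e_j}=0$ for $i<j$. The vector $\beta$ is not part of the data.

{\renewcommand{\theTheo}{\ref{real}}
\begin{Theo}
Let $Q$ be any acyclic quiver. The rule
$$(\A,\{\R_{>0}e_1,\dots,\R_{>0}e_s\})\longmapsto\B=\A_{e_1}\cap\cdots\cap\A_{e_s}$$
is a bijection from the pairs formed by a finitely generated thick subcategory $\A$ and the set of rays of an imaginary sequence of $\A$, onto the subcategories that are semi-stable for a real stability condition. Moreover, $\A=(\p\B)^\perp$.
\end{Theo}
\addtocounter{Theo}{-1}}

Integral conditions give exactly the pairs whose rays are rational and satisfy $\eu{e_i}{e_j}=0$ for all $i\neq j$; see Corollary \ref{which}.

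The main tool is the following result. For a representation $M$, let $D(M)$ be the cone of all $d\in\R^n$ for which $M$ is $\eu{d}{-}$-semi-stable. A \emph{$\beta$-stable root} is the dimension vector of a representation that is stable for the form $-\eu{-}{\beta}$.

{\renewcommand{\theTheo}{\ref{cones}}
\begin{Theo}
Let $\beta$ be a sincere dimension vector. The cones $D(M)$, with the dimension vector of $M$ a positive integer multiple of $\beta$, are exactly the cones generated by finitely many $\beta$-stable roots.
\end{Theo}
\addtocounter{Theo}{-1}}

Our stable vectors and sequences are real analogues of the $\sigma$-stable dimension vectors and $\sigma$-stable decompositions of Derksen and Weyman \cite[Sections 3--6]{DW2}. For lattice points, Section \ref{secstable} and Proposition \ref{decomp}(1) are variants of their results, and we give direct proofs in the form we need. The representations that are semi-stable for $-\eu{-}{\beta}$ are also studied in \cite{PW}.

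\subsection*{Posets of subcategories}
Intersections of semi-stable subcategories form a lattice. For a Euclidean quiver, only finitely many of its elements fail to be semi-stable, and each of these is an intersection of two semi-stable subcategories \cite[Theorem 10.8]{IPT}. Theorem \ref{inters} describes this lattice for every $Q$ in terms of convex cones. Theorem \ref{wild} shows that the first Euclidean property fails for all connected wild quivers with $n\ge3$, and that among connected wild quivers the second fails exactly when $n\ge4$.

\section{Some representation theory}

All subcategories are full. We allow the zero dimension vector. We also allow the empty quiver, whose zero representation counts as sincere. We write $d_M$ for the dimension vector of $M$, and $\R^n_+$ for the closed positive orthant. The Euler form
$$\eu{x}{y}=\sum_{v}x_vy_v-\sum_{v\to w}x_vy_w$$
is unimodular, and $\eu{d_M}{d_N}=\dim\Hom(M,N)-\dim\Ext(M,N)$. Put $q(x)=\eu{x}{x}$. If $p_v$ is the dimension vector of the indecomposable projective $P_v$, then $\eu{p_v}{x}=x_v$. We write $M\perp N$ when $\Hom(M,N)=0=\Ext(M,N)$. The thick subcategories $\B^\perp$ and $\p\B$ refer to this relation.

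Every real stability condition is $\eu{d}{-}$ for a unique $d\in\R^n$, and it is integral exactly when $d\in\Z^n$. Its semi-stable subcategory $\rep(Q)_d$ consists of the $M$ with $\eu{d}{d_M}=0$ and $\eu{d}{d_{M'}}\le0$ for all $M'\subseteq M$. Unless we say otherwise, stability conditions are real. The cone $D(M)$ is rational polyhedral, and $D(M\oplus N)=D(M)\cap D(N)$. For a class $\B$ of representations and a set $K\subseteq\R^n$, put
$$D(\B)=\bigcap_{M\in\B}D(M),\qquad \rep(Q)_K=\bigcap_{d\in K}\rep(Q)_d.$$
A subcategory is \emph{sincere} if it contains a sincere representation.

For dimension vectors $a,b$, let $\hom(a,b)$ and $\ext(a,b)$ be the generic, that is minimal, dimensions of $\Hom$ and $\Ext$. Write $a\hra b$ if every representation of dimension vector $b$ has a subrepresentation of dimension vector $a$. Having such a subrepresentation is a closed condition, so every subrepresentation $M'$ of a general $M$ satisfies $d_{M'}\hra d_M$. The next statements are from \cite{Kac} and \cite[Theorems 3.3, 4.1, 5.4, 6.1]{Sch}; for arbitrary characteristic, see \cite{CB,DW2}.

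\begin{Prop}[Kac, Schofield]\label{Sch}
Let $a,b$ be dimension vectors.
\begin{enumerate}[$(1)$]
\item We have $a\hra a+b$ if and only if $\ext(a,b)=0$. In that case $\eu{a}{b}\ge0$.
\item We have $\ext(a,b)=\max_{a'\hra a}(-\eu{a'}{b})$ and $\hom(a,b)=\max_{b'\hra b}\eu{a}{b'}$.
\item If $\alpha$ is a Schur root, $y\hra\alpha$ and $y\ne0,\alpha$, then $\eu{y}{\alpha}>\eu{\alpha}{y}$.
\item The vector $a$ is a sum $\alpha_1+\dots+\alpha_s$ of Schur roots with $\ext(\alpha_i,\alpha_j)=0$ for $i\ne j$. This is its canonical decomposition.
\item If $\alpha,\alpha'$ are imaginary Schur roots and $\ext(\alpha,\alpha')=0$, then $\hom(\alpha',\alpha)=0$.
\end{enumerate}
\end{Prop}

We also need the following consequence of \cite{King} and \cite[Theorem 1]{DW1}; see \cite[Corollary 3.2]{IPT}.

\begin{Prop}\label{SI}
Let $M$ be sincere and $d\in D(M)\cap\Z^n$. There are $m\ge1$ and a representation $E$ with $d_E=md$ and $E\perp M$. In particular, $D(M)\subseteq\R^n_+$.
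\end{Prop}

\begin{Lemma}\label{split}
\begin{enumerate}[$(1)$]
\item Suppose $E\perp M$. Then $d_E\in D(M)$, and $\eu{d_{E'}}{d_M}\ge0$ for all $E'\subseteq E$. If equality holds, then $E'\perp M$ and $E/E'\perp M$.
\item Let $M$ be sincere, and let $y,z$ be dimension vectors with $y+z\in D(M)$ and $\ext(y,z)=0$. If $\eu{y}{d_M}=0$ or $\ext(z,y)=0$, then $y,z\in D(M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\Hom(E,M')=0$ for $M'\subseteq M$. As $\rep(Q)$ is hereditary, we also have $\Ext(E',M)=0$ for $E'\subseteq E$. Part (1) follows from this and the long exact sequence.

For (2), take $E\perp M$ with $d_E=m(y+z)$. Since $\ext(my,mz)=0$, there is $E'\subseteq E$ of dimension vector $my$. If $\ext(z,y)=0$, there is also a subrepresentation of dimension vector $mz$. Then $\eu{y}{d_M}$ and $\eu{z}{d_M}$ are non-negative with sum zero. So $\eu{y}{d_M}=0$ under either hypothesis, and (1) applies to $E'$.
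\end{proof}

In an exceptional sequence $(X_1,\dots,X_r)$ we have $X_i\perp X_j$ for $i<j$. The finitely generated thick subcategories are exactly the categories $\A=X_1^\perp\cap\dots\cap X_r^\perp$ obtained from such sequences, and $\A$ is equivalent to the representations of an acyclic quiver with $n-r$ vertices \cite[Section 4]{IPT}. Its Grothendieck group is a direct summand of $\Z^n$, with the restricted Euler form. Schur roots, imaginary sequences and the like ``of $\A$'' are those of this quiver. In the definition of $\A_d$, only subobjects lying in $\A$ are tested.

The next lemma is a hereditary form of the reduction of stability conditions used in \cite{BST,As}.

\begin{Lemma}\label{reduce}
Let $X$ be exceptional, $x=d_X$, $\A=X^\perp$ and $d\in\R^n$.
\begin{enumerate}[$(1)$]
\item If $\eu{d}{-}$ is non-negative on all quotients of $X$, then $\rep(Q)_d\cap\A=\A_d$.
\item For all large $t$, we have $\rep(Q)_{d+tx}=\A_d$. In particular, $\rep(Q)_x=X^\perp$.
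\end{enumerate}
Consequently, a semi-stable subcategory of any finitely generated thick subcategory is semi-stable in $\rep(Q)$, and integrality of the condition can be preserved.
\end{Lemma}

\begin{proof}
(1) Let $M\in\A_d$ and $U\subseteq M$. Let $U'/U$ be the sum of the images of all maps $X\to M/U$. It is a quotient of a power of $X$, so $\Ext(X,U'/U)=0$ and $\eu{d}{d_{U'/U}}\ge0$. It follows that $\Hom(X,M/U')=0$. Since $X\perp M$, this gives $X\perp U'$. Thus $\eu{d}{d_U}\le\eu{d}{d_{U'}}\le0$, and $M\in\rep(Q)_d$. The other inclusion is clear.

(2) The form $\eu{x}{-}$ is positive on non-zero quotients of $X$. By the Auslander--Reiten formula, it is negative on non-zero subrepresentations of $\tau X$. For large $t$, the same is true of $\eu{d+tx}{-}$. If $M\in\rep(Q)_{d+tx}$, considering images gives $\Hom(X,M)=0=\Hom(M,\tau X)$, so $M\in\A$. Now apply (1) to $d+tx$, whose form agrees with that of $d$ on $\A$.

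The last assertion follows by induction along an exceptional sequence.
\end{proof}

\begin{Lemma}\label{recover}
Let $\A$ be finitely generated and $\B\subseteq\A$. If $\p\B\cap\A=0$, then $\A=(\p\B)^\perp$.
\end{Lemma}

\begin{proof}
We first show that a thick subcategory $\mathcal C$ containing an exceptional $X$ is generated by $X$ and $\mathcal C\cap X^\perp$. For $Z\in\mathcal C$, take a universal extension $0\to Z\to Z'\to X^a\to0$, so that $\Ext(X,Z')=0$. The evaluation map $X\otimes\Hom(X,Z')\to Z'$ becomes bijective under $\Hom(X,-)$. By the long exact sequences, its kernel and cokernel lie in $X^\perp$. They also lie in $\mathcal C$, which proves the claim.

Now write $\A=X_1^\perp\cap\dots\cap X_r^\perp$. The thick subcategory $\p\B$ contains each $X_i$. Applying the claim $r$ times, we see that $\p\B$ is generated by the $X_i$ and $\p\B\cap\A=0$. Hence $(\p\B)^\perp=\A$.
\end{proof}

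\section{Stable roots and stable vectors}\label{secstable}

In this section and the next two, $\beta$ is a sincere dimension vector unless otherwise stated, and $B$ is a general representation of dimension vector $\beta$. Thus
$$C_\beta=D(B)=\{x\mid \eu{x}{\beta}=0,\ \eu{x}{\beta'}\le0\text{ for all }\beta'\hra\beta\}\subseteq\R^n_+.$$
Let $\Y_\beta$ be the thick subcategory of all $E$ with $\eu{d_E}{\beta}=0$ and $\eu{d_{E'}}{\beta}\ge0$ for $E'\subseteq E$. A subrepresentation $E'$ of such an $E$ lies in $\Y_\beta$ exactly when $\eu{d_{E'}}{\beta}=0$. The simple objects of $\Y_\beta$ are the \emph{$\beta$-stable} representations. They are bricks, and their dimension vectors are the $\beta$-stable roots. If $e$ is such a root, then
\begin{equation}\label{strict}
\eu{e'}{\beta}>0\quad\text{whenever }e'\hra e\text{ and }e'\ne0,e,
\end{equation}
and a general representation of dimension vector $e$ is $\beta$-stable. We call $e$ \emph{exceptional} if $q(e)=1$ and \emph{imaginary} if $q(e)\le0$.

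By Proposition \ref{Sch}(2), a dimension vector $x$ lies in $C_\beta$ if and only if $\hom(x,\beta)=\ext(x,\beta)=0$, if and only if a general representation of dimension vector $x$ lies in $\Y_\beta$. Hence the lattice points of $C_\beta$ are the dimension vectors of objects of $\Y_\beta$. In particular, the $\beta$-stable roots generate $C_\beta$.

\begin{Lemma}\label{basic}
\begin{enumerate}[$(1)$]
\item Distinct $\beta$-stable roots satisfy $\hom(e,e')=0$, and so $\eu{e}{e'}\le0$. The imaginary ones lie in $F_\beta$, and there are finitely many exceptional ones.
\item Let $y\in F_\beta\cap\Z^n$ and $Z\in\Y_\beta$. A general $Y$ of dimension vector $y$ has $\Hom(Y,Z)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) There are no non-zero maps between non-isomorphic simple objects of $\Y_\beta$. This gives the first claim and the claim on imaginary roots. If $e$ is exceptional, then $\eu{e}{-}$ is positive on $e$ and non-positive on all other $\beta$-stable roots. So $e$ spans one of the finitely many extremal rays of $C_\beta$.

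(2) If $Y\in\Y_\beta$ has a non-zero map to $Z$, then $Y$ surjects onto one of the finitely many composition factors $T$ of $Z$ in $\Y_\beta$. Let $R$ be the representation space of $y$. The pairs $(Y,\varphi)$, with $Y\in R$ and $\varphi:Y\to T$ a surjective morphism, form an affine bundle over the variety of surjective graded linear maps. If there are any, they form a variety of dimension $\dim R+\eu{y}{d_T}\le\dim R$. Since $\varphi$ can be rescaled, the image of this variety in $R$ is not dense.
\end{proof}

A \emph{$\beta$-stable vector} is either a positive multiple of an exceptional $\beta$-stable root, or an imaginary $\beta$-stable vector as defined in the introduction. A \emph{$\beta$-sequence} is a sequence $(e_1,\dots,e_s)$, $s\ge0$, of pairwise non-proportional $\beta$-stable vectors with $\eu{e_i}{e_j}=0$ for $i<j$.

To pass from rational vectors to real ones, we call a subset of $\R^N$ \emph{semilinear} if it is a finite union of sets, each defined by finitely many conditions $f=0$ and $f>0$ with $f$ a rational linear form. Such sets are closed under Boolean operations, products, and rational linear images and preimages. For images, this is Fourier--Motzkin elimination. Each defining piece is open in a rational subspace. So every point of a semilinear set is a convex combination of rational points of that set, which can be taken arbitrarily close to it. In particular, a semilinear set with no rational point is empty.

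\begin{Lemma}\label{semilinear}
The set of imaginary $\beta$-stable vectors is semilinear. So are the set of all $\beta$-stable vectors and, for each $s$, the set of $\beta$-sequences of length $s$.
\end{Lemma}

\begin{proof}
The Euler form is non-positive on $F_\beta\times C_\beta$. If it vanishes at $(y,z)$, it therefore vanishes on the product of the smallest faces containing $y$ and $z$. So
$$\Omega=\{(y,z)\in F_\beta\times C_\beta\mid\eu{y}{z}=0\}$$
is a finite union of products of faces, and is semilinear.

The set of $x\in F_\beta$ with $q(x)<0$, that is, with $(x,x)\notin\Omega$, is semilinear. Such an $x$ is stable exactly when it is not $y+z$ with $(y,z)\in\Omega$ and $y,z\ne0$. This is a semilinear condition. If $x\in F_\beta$ is stable and $q(x)=0$, the form vanishes identically on the smallest face of $F_\beta$ containing $x$. Stability forces this face to be a ray. So these $x$ fill finitely many rational rays. With Lemma \ref{basic}(1), this proves the first two claims.

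On pairs of stable vectors, the condition $\eu{e}{e'}=0$ is semilinear: either one of them lies on one of the finitely many exceptional rays, or the condition says $(e,e')\in\Omega$. Given this condition, $e$ and $e'$ can be proportional only on the finitely many stable rays with $q=0$. The last claim follows.
\end{proof}

\begin{Lemma}\label{rational}
A rational vector is $\beta$-stable if and only if it is a positive multiple of a $\beta$-stable root.
\end{Lemma}

\begin{proof}
Only the imaginary case needs proof. Let $x$ be an imaginary $\beta$-stable lattice point. A general representation of dimension vector $x$ has a $\beta$-stable subrepresentation, of dimension vector $e\hra x$. Then $x-e\in C_\beta$ and $\eu{e}{x-e}\ge0$. If $e$ were exceptional, we would get $\eu{e}{x}\ge1$, contradicting $x\in F_\beta$. So $e\in F_\beta$ and $\eu{e}{x-e}=0$, whence $e\in\R x$.

Conversely, let $E$ be $\beta$-stable with $e=d_E$ imaginary, and suppose $e$ is not a stable vector. The semilinear set of all $(y,z)\in\Omega$ with $y+z\in\R_{>0}e$ and $y\notin\R e$ is then non-empty. So it contains a lattice point with $y+z=me$ for an integer $m$. Lemma \ref{basic}(2) gives $\hom(y,z)=0$, hence $\ext(y,z)=0$. Thus $E^m$ has a subrepresentation of dimension vector $y$. It lies in $\Y_\beta$, so it is a direct sum of copies of $E$. This contradicts $y\notin\R e$.
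\end{proof}

\section{Cones of representations --- proof of Theorem \ref{cones}}

Let $\M_\beta$ be the class of representations whose dimension vector is a positive integer multiple of $\beta$. The following embedding result is the key step.

\begin{Prop}\label{embed}
Let $S$ be a finite set of $\beta$-stable roots and let $N$ be a representation. Suppose that for each $e\in S$, a general $E$ of dimension vector $e$ has $\Hom(E,N)=0$. Then $N$ is a subrepresentation of some $M\in\M_\beta$ with $S\subseteq D(M)$.
\end{Prop}

\begin{proof}
Since $\beta$ is sincere, $g=m\beta-d_N$ is a dimension vector for large $m$. Let $V_m$ be the affine space of block triangular representations of dimension vector $m\beta$ whose first diagonal block is $N$. For $e\in S$, consider the set of $M\in V_m$ such that $E\perp M$ for some $E$ of dimension vector $e$. This set is open. As $V_m$ is irreducible, Lemma \ref{split}(1) shows that it is enough to prove, for one $e$ at a time, that this set is non-empty for all large $m$.

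Put $h=-\eu{e}{d_N}=\eu{e}{g}$. This integer does not depend on $m$, and it equals $\dim\Ext(E,N)$ for general $E$. For large $m$ we have:
\begin{enumerate}[$(a)$]
\item $\eu{e'}{g}\ge0$ for all $e'\hra e$, by \eqref{strict} and $h\ge0$;
\item $\eu{u}{g-u}<0$ for each of the finitely many dimension vectors $u\le he$ with $\eu{u}{\beta}<0$.
\end{enumerate}
By (a) and Proposition \ref{Sch}(2), $\ext(e,g)=0$. Choose a general pair $(E,G)$ of dimension vectors $(e,g)$. Then $E$ is $\beta$-stable, $\Hom(E,N)=0$, $\Ext(E,G)=0$ and $\dim\Hom(E,G)=h$. Also, every subrepresentation $U$ of $G$ satisfies $d_U\hra g$.

We claim that the evaluation map
$$\epsilon:E^h\cong E\otimes\Hom(E,G)\longrightarrow G$$
is injective. Let $u$ be the dimension vector of its image. Since $u\hra g$, we have $\eu{u}{g-u}\ge0$, so $\eu{u}{\beta}\ge0$ by (b). Since the image is a quotient of $E^h\in\Y_\beta$, we also have $\eu{u}{\beta}\le0$. Hence $\ker\epsilon$ lies in $\Y_\beta$, and is a direct sum of copies of $E$. But $\Hom(E,\epsilon)$ is injective, because $E$ is a brick. So $\ker\epsilon=0$.

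As $\rep(Q)$ is hereditary, restriction along $\epsilon$ is now a surjection
$$\Ext(G,N)\longrightarrow\Ext(E\otimes\Hom(E,G),N)=\Hom_k(\Hom(E,G),\Ext(E,N)).$$
It sends an extension $0\to N\to M\to G\to0$ to its connecting map. Both $\Hom(E,G)$ and $\Ext(E,N)$ have dimension $h$, so we can choose the extension to make this map bijective. The long exact sequence then gives $E\perp M$.
\end{proof}

\begin{Theo}\label{cones}
The cones $D(M)$ with $M\in\M_\beta$ are exactly the cones generated by finitely many $\beta$-stable roots.
\end{Theo}

\begin{proof}
Let $M\in\M_\beta$. By Proposition \ref{SI}, $D(M)$ is generated by finitely many vectors $d_E$ with $E\perp M$. By Lemma \ref{split}(1), each such $E$ lies in $\Y_\beta$, and its composition factors $T$ in $\Y_\beta$ satisfy $T\perp M$. Their dimension vectors therefore generate $D(M)$.

Conversely, let $K$ be generated by a finite set $S$ of $\beta$-stable roots. Write $K$ as the intersection of the sets $\{x\mid\eu{x}{v}\le0\}$, for $v$ in a finite non-empty subset of $\Z^n$. Fix one such $v$. For large $l$, the vector $\nu=l\beta+v$ is a dimension vector. By \eqref{strict}, it also satisfies $\eu{e'}{\nu}>0$ for all $e\in S$ and all $e'\hra e$ other than $0$ and $e$. Since $\eu{e}{\nu}=\eu{e}{v}\le0$, Proposition \ref{Sch}(2) gives $\ext(e,\nu)=-\eu{e}{\nu}$. That is, $\hom(e,\nu)=0$ for all $e\in S$.

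So Proposition \ref{embed} applies to a general $N$ of dimension vector $\nu$. It gives $M_v\in\M_\beta$ with $N\subseteq M_v$ and $K\subseteq D(M_v)$. Every $x\in D(M_v)$ satisfies $\eu{x}{\beta}=0$ and $\eu{x}{\nu}\le0$, hence $\eu{x}{v}\le0$. Therefore $D(\bigoplus_vM_v)=K$.
\end{proof}

\begin{Cor}\label{closed}
Let $K$ be generated by finitely many $\beta$-stable vectors. Then $K$ is the intersection of the cones $D(M)$, $M\in\M_\beta$, that contain it. In particular, $\rep(Q)_K$ is sincere and $D(\rep(Q)_K)=K$.
\end{Cor}

\begin{proof}
We have $K\subseteq D(B)$, so the family is non-empty. Let $a\notin K$. As $K$ is a closed convex cone in $\R^n_+$, some linear form $f$ is positive at $a$ and negative on $K\setminus\{0\}$. By Lemmas \ref{semilinear} and \ref{rational}, each generator of $K$ is a non-negative combination of $\beta$-stable roots on which $f$ is negative. These roots together generate a cone containing $K$ but not $a$. Now apply Theorem \ref{cones}.
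\end{proof}

\section{Stable sequences}

\begin{Lemma}\label{terms}
Let $(e_1,\dots,e_s)$ be a $\beta$-sequence and $M$ any representation. If $\sum e_i\in D(M)$ and $\eu{e_i}{d_M}=0$ for all $i$, then every $e_i$ lies in $D(M)$.
\end{Lemma}

\begin{proof}
Replacing $M$ by $M\oplus B$, we may assume that $M$ is sincere. For fixed $M$ and $s$, the counterexamples form a semilinear set. So we may assume that the $e_i$ are rational and, after scaling, that they are integer multiples of $\beta$-stable roots. Put $z=e_2+\dots+e_s$. Taking direct sums of stable representations shows that $\hom(e_1,z)=0$. Since $\eu{e_1}{z}=0$, we get $\ext(e_1,z)=0$. Lemma \ref{split}(2) gives $e_1,z\in D(M)$, and we conclude by induction on $s$.
\end{proof}

\begin{Prop}\label{decomp}
\begin{enumerate}[$(1)$]
\item Every rational $x\in C_\beta$ is the sum of a $\beta$-sequence of rational vectors.
\item The terms of a $\beta$-sequence are linearly independent.
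\item Every $x\in C_\beta$ is the sum of a $\beta$-sequence.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) We may assume that $x$ is a lattice point. Write it as a sum of $\beta$-stable roots with as few terms as possible. Form a directed graph on the rays through these terms, with an arrow from one ray to a different one when the Euler form is negative on that pair. We claim that there is no oriented cycle.

Otherwise, there are pairwise non-proportional terms $f_1,\dots,f_r$, with $r\ge2$ and $\eu{f_i}{f_{i+1}}<0$ for $i\in\Z/r$. By minimality, $f=\sum f_i$ is not a $\beta$-stable root. So there is $y\hra f$ with $y\neq0,f$ and $\eu{y}{\beta}=0$. A direct sum of $\beta$-stable representations of dimension vectors $f_1,\dots,f_r$ then has a subobject in $\Y_\beta$ of dimension vector $y$. Hence $y=\sum_{i\in I}f_i$ for a non-empty proper subset $I$. Some arrow of the cycle leaves $I$, so $\eu{y}{f-y}<0$ by Lemma \ref{basic}(1). This contradicts $y\hra f$.

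Now order the rays so that all arrows go backwards, and let $e_i$ be the sum of the terms on the $i$-th ray. Then $(e_i)$ is a $\beta$-sequence with sum $x$.

(2) By Lemma \ref{terms} and Corollary \ref{closed}, the cone generated by a $\beta$-sequence is the intersection of the $D(M)$, $M\in\M_\beta$, that contain its sum. So this cone depends only on the sum. As the terms are non-zero vectors of $\R^n_+$, a linear relation would give two disjoint non-empty subsequences having the same sum after positive rescaling. They would generate the same cone. An extremal ray of that cone would contain a term of each, contradicting non-proportionality.

(3) By (2), a $\beta$-sequence has length at most $n$. So the set of sums of $\beta$-sequences is semilinear. Its complement in $C_\beta$ has no rational point by (1), and is therefore empty.
\end{proof}

We now let the subcategory choose $\beta$.

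\begin{Lemma}\label{choose}
Let $\B$ be a sincere thick subcategory. There is a sincere $\beta$ such that $\B\cap\M_\beta$ is non-empty and $D(\B)=D(\B\cap\M_\beta)$. For this $\beta$ we have $D(\B)\subseteq C_\beta$.
\end{Lemma}

\begin{proof}
Choose $M_1,\dots,M_t\in\B$, one of them sincere, whose dimension vectors span those of all objects of $\B$. Put $\beta=\sum d_{M_i}$. For $M\in\B$, write $ld_M=\sum c_id_{M_i}$ with integers $l\ge1$ and $c_i$. For large $m$, the representation $M^l\oplus\bigoplus M_i^{m-c_i}$ lies in $\B\cap\M_\beta$ and has $M$ as a summand. This proves the equality. The inclusion follows from Theorem \ref{cones}.
\end{proof}

\begin{Prop}\label{sincere}
\begin{enumerate}[$(1)$]
\item Suppose that $\B=\rep(Q)_{d_1}\cap\dots\cap\rep(Q)_{d_m}$ is sincere, and choose $\beta$ as in Lemma \ref{choose}. Write each $d_j$ as the sum of a $\beta$-sequence, and let $K$ be generated by the terms of these sequences. Then $\B=\rep(Q)_K$ and $D(\B)=K$.
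\item Let $K$ be generated by a $\beta$-sequence $(e_1,\dots,e_s)$. Let $d=\sum t_ie_i$ with all $t_i>0$. Suppose that $d$ is \emph{generic}, meaning that each $\gamma\in\Z^n$ with $\eu{d}{\gamma}=0$ has $\eu{e_i}{\gamma}=0$ for all $i$. Then $\rep(Q)_d=\rep(Q)_K$. Generic $d$ exist.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) By Lemma \ref{terms}, $K\subseteq D(M)$ for all $M\in\B\cap\M_\beta$. So $K\subseteq D(\B)$, that is, $\B\subseteq\rep(Q)_K$. The reverse inclusion holds because each $d_j$ lies in $K$. Corollary \ref{closed} then gives $D(\B)=K$.

(2) Apply Lemma \ref{terms} to the $\beta$-sequence $(t_ie_i)$. Genericity only requires $(t_i)$ to avoid countably many hyperplanes.
\end{proof}

\section{Description of semi-stable subcategories --- proofs of Theorems \ref{real} and \ref{integral}}

The following lemma will allow us to recover $\A$ from $\B$.

\begin{Lemma}\label{dense}
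If $K$ is generated by an imaginary sequence, then $\p(\rep(Q)_K)=0$.
\end{Lemma}

\begin{proof}
Let the terms of the sequence be imaginary $\beta$-stable, and let $Z\in\p(\rep(Q)_K)$. Since $B\in\rep(Q)_K$, Lemma \ref{split}(1) gives $Z\in\Y_\beta$. By Lemmas \ref{semilinear} and \ref{rational}, $K$ lies in the cone generated by a finite set $S$ of imaginary $\beta$-stable roots. By Lemma \ref{basic}, the hypothesis of Proposition \ref{embed} holds for $S$ and $N=Z$. So $Z$ embeds in an object $M$ of $\rep(Q)_K$. As $\Hom(Z,M)=0$, we get $Z=0$.
\end{proof}

\begin{Theo}\label{real}
Let $Q$ be any acyclic quiver. The rule
$$(\A,\{\R_{>0}e_1,\dots,\R_{>0}e_s\})\longmapsto\B=\A_{e_1}\cap\cdots\cap\A_{e_s}$$
is a bijection from the pairs formed by a finitely generated thick subcategory $\A$ and the set of rays of an imaginary sequence of $\A$, onto the subcategories that are semi-stable for a real stability condition. Moreover, $\A=(\p\B)^\perp$.
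\end{Theo}

\begin{proof}
Start with a pair. By Proposition \ref{sincere}(2), $\B$ is semi-stable in $\A$, so it is semi-stable in $\rep(Q)$ by Lemma \ref{reduce}. Lemma \ref{dense}, applied in $\A$, gives $\p\B\cap\A=0$. So $\A=(\p\B)^\perp$ by Lemma \ref{recover}. By Corollary \ref{closed}, the cone $D(\B)$, computed in $\A$, is generated by the $e_i$. These are linearly independent by Proposition \ref{decomp}(2), so their rays are the extremal rays of that cone. Thus the map is injective.

We prove surjectivity by induction on $n$. Let $\B=\rep(Q)_d$. It is enough to show that either $\B$ comes from a pair with $\A=\rep(Q)$, or $\B$ is semi-stable in $X^\perp$ for some exceptional $X$.

If $\B$ is not sincere, all its objects vanish at some vertex $v$. Since $P_v^\perp$ is closed under subrepresentations, $\B=(P_v^\perp)_d$. If $\B$ is sincere, Proposition \ref{sincere}(1) gives $\B=\rep(Q)_K$ with $K$ generated by a $\beta$-sequence. If all its terms are imaginary, we are done. Otherwise, some term is a multiple of $x=d_X$ with $X$ exceptional. Choose $d'\in K$ generic. Then $d'+tx$ is generic for all but countably many $t>0$. For such a $t$, taken large enough, Proposition \ref{sincere}(2) and Lemma \ref{reduce}(2) give
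$$\B=\rep(Q)_{d'+tx}=(X^\perp)_{d'}.\qedhere$$
\end{proof}

To treat integral conditions, we relate imaginary sequences to orthogonal Schur roots.

\begin{Lemma}\label{orth}
Let $\alpha_1,\dots,\alpha_s$ be pairwise orthogonal imaginary Schur roots. There is a sincere $\beta$ for which they are all $\beta$-stable roots.
\end{Lemma}

\begin{proof}
Put $d=\sum\alpha_i$, and define $\beta_0\in\Z^n$ by $\eu{y}{\beta_0}=\eu{y}{d}-\eu{d}{y}$ for all $y$. Orthogonality gives $\eu{\alpha_i}{\beta_0}=0$. Let $y\hra\alpha_i$ with $y\ne0,\alpha_i$. Proposition \ref{Sch}(3) gives $\eu{y}{\alpha_i}-\eu{\alpha_i}{y}>0$. For $j\ne i$, Proposition \ref{Sch}(2) gives $\eu{y}{\alpha_j}\ge0\ge\eu{\alpha_j}{y}$. Hence $\eu{y}{\beta_0}>0$.

A general representation of dimension vector $\alpha_i$ is indecomposable and not projective, so it has no non-zero map to a projective. Therefore $(\beta_0)_v=d_v-\eu{d}{p_v}\ge0$ for all $v$.

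Next, the rational subspace $L=\{w\mid\eu{\alpha_i}{w}=0\text{ for all }i\}$ contains a vector with positive entries. If not, Stiemke's theorem of the alternative gives numbers $c_v\ge0$, not all zero, with $\sum c_vw_v=0$ on $L$. This says that $\sum c_vp_v$ lies in the span of the $\alpha_i$. But $q(\sum c_vp_v)>0$, while $q\le0$ on that span by orthogonality. So we can choose $w\in L\cap\Z^n$ with positive entries, and $\beta=l\beta_0+w$ works for large $l$.
\end{proof}

\begin{Theo}\label{integral}
Let $Q$ be any acyclic quiver. A subcategory $\B$ of $\rep(Q)$ is semi-stable for an integral stability condition if and only if
$$\B=\A_{\alpha_1}\cap\cdots\cap\A_{\alpha_s},$$
where $\A$ is a finitely generated thick subcategory, $s\ge0$, and the $\alpha_i$ are pairwise orthogonal, pairwise non-proportional imaginary Schur roots of $\A$. Moreover, $\A=(\p\B)^\perp$, and $\B$ determines the set of rays through the $\alpha_i$.
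\end{Theo}

\begin{proof}
Suppose that $\B$ has this form. By Lemma \ref{orth}, the $\alpha_i$ form an imaginary sequence of $\A$, so the last sentence follows from Theorem \ref{real}. To see that $\B$ comes from an integral condition, we may assume $\A=\rep(Q)$, by Lemma \ref{reduce}. Take $\beta$ as in Lemma \ref{orth}, and put $d=\sum\alpha_i$. If $M\in\rep(Q)_d$, then Lemma \ref{split}(2), applied to $M\oplus B$ with $y=\alpha_i$ and $z=d-\alpha_i$, gives $\alpha_i\in D(M)$. So $\B=\rep(Q)_d$.

Conversely, let $\B=\rep(Q)_d$ with $d\in\Z^n$. We use induction on $n$. If $\B$ is not sincere, we pass to some $P_v^\perp$ as before. Otherwise $d$ is a dimension vector, by Proposition \ref{SI}. Let $d=\sum\alpha_i$ be its canonical decomposition. Lemma \ref{split}(2) shows that $\alpha_i\in D(M)$ for each sincere $M\in\B$, and hence for each $M\in\B$. Thus $\B=\bigcap\rep(Q)_{\alpha_i}$.

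Suppose that some $\alpha_i$ equals $d_X$ with $X$ exceptional. Then $\B\subseteq X^\perp$ and $\ext(d,d_X)=0$. The latter makes $\eu{d}{-}$ non-negative on quotients of $X$. So $\B=(X^\perp)_d$ by Lemma \ref{reduce}(1), and induction applies. Otherwise all the $\alpha_i$ are imaginary, and they are pairwise orthogonal by Proposition \ref{Sch}(5). We keep one on each ray and take $\A=\rep(Q)$.
\end{proof}

\begin{Cor}\label{which}
In Theorem \ref{real}, the subcategory $\B$ is semi-stable for an integral condition if and only if the rays of the $e_i$ are rational and $\eu{e_i}{e_j}=0$ for all $i\neq j$.
\end{Cor}

\begin{proof}
Necessity follows from Theorem \ref{integral}, Lemma \ref{orth} and the injectivity in Theorem \ref{real}. Conversely, rational stable rays pass through $\beta$-stable roots. These are Schur roots with no generic maps between them, by Lemma \ref{basic}(1). So they are orthogonal when their Euler pairings vanish.
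\end{proof}

\begin{Exam}
Let $Q$ be $1\rightrightarrows2\to3\rightrightarrows4$. Put $\delta=(1,1,0,0)$, $\delta'=(0,0,1,1)$ and $\beta=(3,2,1,1)$. Both $\delta$ and $\delta'$ pair to zero with $\beta$. Their general representations each have one proper non-zero subrepresentation, and it pairs to $1$ with $\beta$. So $\delta$ and $\delta'$ are imaginary $\beta$-stable roots. We have $\eu{\delta'}{\delta}=0$ and $\eu{\delta}{\delta'}=-1$. Hence $\rep(Q)_\delta\cap\rep(Q)_{\delta'}$ equals $\rep(Q)_{\delta+\sqrt2\,\delta'}$, but it is not semi-stable for any integral condition.
\end{Exam}

\section{Intersection of semi-stable subcategories}

Let $\B$ be an intersection of semi-stable subcategories, and let $Q'$ be the full subquiver on which it is supported. Then $\B$ is a sincere intersection of semi-stable subcategories of $\rep(Q')$. Conversely, by Lemma \ref{reduce}, each such intersection for $Q'$ is one for $Q$, with the same number of terms. So it suffices to describe the sincere intersections.

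\begin{Theo}\label{inters}
Let $Q$ be any acyclic quiver. The map $\B\mapsto D(\B)$ is an inclusion-reversing bijection from the sincere intersections of semi-stable subcategories to the cones that, for some sincere $\beta$, are intersections of a non-empty family of cones each generated by finitely many $\beta$-stable roots. Under this bijection, with $\beta$ allowed to vary:
\begin{enumerate}[$(a)$]
\item semi-stable subcategories correspond to cones generated by a $\beta$-sequence;
\item finite intersections correspond to cones generated by finitely many $\beta$-stable vectors;
\item finite intersections for integral conditions correspond to cones generated by finitely many $\beta$-stable roots.
\end{enumerate}
\end{Theo}

\begin{proof}
Every intersection $\B$ satisfies $\B=\rep(Q)_{D(\B)}$, so the map is injective. By Lemma \ref{choose} and Theorem \ref{cones}, $D(\B)$ has the stated form. Conversely, a cone of that form is $K=\bigcap D(M_j)$ for a non-empty family of $M_j\in\M_\beta$. Then $\rep(Q)_K$ contains every $M_j$, so it is sincere and $D(\rep(Q)_K)=K$. Parts (a)--(c) follow from Proposition \ref{sincere} and Corollary \ref{closed}, together with Proposition \ref{decomp}(1) for (c).
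\end{proof}

For a wild quiver there are many such cones. The next proof is a uniform version of Kac's argument for the fundamental region.

\begin{Lemma}\label{open}
Let $Q$ be connected and wild. There are a sincere $\beta$ and a non-empty convex cone $U$, open in the hyperplane $\eu{-}{\beta}=0$ and consisting of vectors with positive entries, such that every rational vector of $U$ is a multiple of a $\beta$-stable root.
\end{Lemma}

\begin{proof}
Put $(y,z)=\eu{y}{z}+\eu{z}{y}$ and $\omega(y,z)=\eu{y}{z}-\eu{z}{y}$. Let $\varepsilon_v$ be the standard basis vectors. By \cite[Theorem 4.3]{KacB}, there is a sincere dimension vector $\alpha^0$ with $(\alpha^0,\varepsilon_v)<0$ for all $v$. Let $\alpha$ be near $\alpha^0$. Write $\alpha=y+z$ with $y_v=t_v\alpha_v$ and $0\le t_v\le1$. Expanding gives
$$(y,z)=\sum_vt_v(1-t_v)\alpha_v(\alpha,\varepsilon_v)-\sum_{v\to w}\alpha_v\alpha_w(t_v-t_w)^2.$$
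Since $Q$ is connected, the function $\sum t_v(1-t_v)+\sum_{v\to w}(t_v-t_w)^2$ vanishes on the unit cube only at $(0,\dots,0)$ and $(1,\dots,1)$. Near these two points it is at least $\frac12\sum t_v$ and $\frac12\sum(1-t_v)$, respectively. By compactness, there is $c>0$ such that $-(y,z)\ge c\min(|y|,|z|)$ for all $\alpha$ near $\alpha^0$.

Now let $\alpha$ be rational with $m\alpha$ integral. Suppose $my\hra m\alpha$ and $y\ne0,\alpha$. Then $\eu{y}{z}\ge0$, so
$$\omega(y,\alpha)=2\eu{y}{z}-(y,z)\ge c\min(|y|,|z|).$$
Define $\beta\in\Z^n$ by $\eu{-}{\beta}=\omega(-,\alpha^0)$, and suppose that $\eu{\alpha}{\beta}=0$. The linear form $\omega(-,\alpha^0-\alpha)$ vanishes at $\alpha$, so it takes opposite values at $y$ and $z$. Its value at $y$ is therefore $O(|\alpha-\alpha^0|)\min(|y|,|z|)$. Hence $\eu{y}{\beta}>0$ once $\alpha$ is close enough to $\alpha^0$. This says that a general representation of dimension vector $m\alpha$ is stable for $-\eu{-}{\beta}$.

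In particular, a general representation of dimension vector $\alpha^0$ is indecomposable. It is not projective, since $q(\alpha^0)<0$. So $\beta_v=\alpha^0_v-\eu{\alpha^0}{p_v}>0$ for all $v$, and $\beta$ is sincere. Take for $U$ the cone over a small open ball around $\alpha^0$ in the hyperplane.
\end{proof}

\begin{Theo}\label{wild}
Let $Q$ be a connected wild quiver with $n$ vertices.
\begin{enumerate}[$(1)$]
\item If $n\ge3$, there are continuum many semi-stable subcategories. There are also infinitely many subcategories that are intersections for two integral conditions but are not semi-stable for any real condition.
\item If $n\ge4$, then for each $m\geq 1$ some intersection for $m$ integral conditions is not an intersection for fewer than $m$ real conditions. Some intersections are not finite intersections at all.
\item If $n\le3$, every intersection of semi-stable subcategories is an intersection for at most two real conditions.
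\end{enumerate}
\end{Theo}

\begin{proof}
Take $U$ as in Lemma \ref{open}, and let $K\subseteq U\cup\{0\}$ be a closed convex cone. Then $K$ is an intersection of cones generated by finitely many rational vectors of $U$. Theorem \ref{inters} gives $D(\rep(Q)_K)=K$, so distinct such cones give distinct subcategories.

Suppose that $\rep(Q)_K=\rep(Q)_{d_1}\cap\dots\cap\rep(Q)_{d_m}$. Then the $d_j$ lie in $K$. The cone they generate is contained in $U\cup\{0\}$ and gives the same subcategory, so it equals $K$. Thus $\rep(Q)_K$ is an intersection for $m$ conditions exactly when $K$ can be generated by $m$ vectors.

The cone $U$ has dimension $n-1$. For (1), take for $K$ the rays of $U$, and then its two-dimensional rational subcones. For (2), take rational subcones with $m$ extremal rays, and then a circular cone.

For (3), we may pass to the support and assume that $\B$ is sincere. Then $D(\B)$ is a closed convex cone in $\R^n_+$ of dimension at most two, so it is generated by at most two vectors.
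\end{proof}

\end{document}
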